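# The List Packing Conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cambie, Cames van Batenburg, Davies and Kang conjectured that the list packing number of a graph is at most a constant times its list chromatic number. We disprove this conjecture and its fractional relaxation. There are $k$-choosable graphs with fractional list packing number $\Omega(k\sqrt{\log k}/\log\log k)$. We also prove that every $k$-choosable graph has fractional list packing number $O(k\sqrt{\log k})$, where the previous bound was exponential in $k$. The starting point is Blauth and Zenklusen's equivalence between cost-preserving rounding and approximate prize collection.

## 1. Introduction

Graphs are finite and simple, colourings are proper, and $\log$ is the natural logarithm. Let $L$ assign a list of $K$ colours to each vertex of $G$.

- An *$L$-packing* is a set of $K$ $L$-colourings that together use every colour of every list.
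- A *fractional $L$-packing* is a random $L$-colouring in which the colour of each vertex is uniform on its list.

The *list packing number* $\chi_\ell^\star(G)$ is the least $K$ such that every such $L$ has a packing. The *fractional list packing number* $\chi_\ell^\bullet(G)$ is defined likewise. Thus $\chi_\ell\le\chi_\ell^\bullet\le\chi_\ell^\star$. By passing to random sublists, fractional packings exist for every list size $K\ge\chi_\ell^\bullet(G)$.

**Previous results.** The List Packing Conjecture [4, Conjecture 1] states that $\chi_\ell^\star\le C\chi_\ell$ for an absolute constant $C$. In November 2026, Cambie, Cames van Batenburg and Zhu [6] called it "the most basic but still completely open problem in this area". The weaker conjecture $\chi_\ell^\bullet\le C\chi_\ell$ was posed in [5].

Even cycles show that $C\ge3/2$ in the first conjecture [4], but no family with unbounded ratio was known. The best upper bound in terms of $\chi_\ell$ alone was exponential, to my knowledge even for $\chi_\ell^\bullet$. It combines Alon's theorem [1] with the fact that $\chi_\ell^\star$ is at most twice the degeneracy [4].

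**New results.**

**Theorem 1.** There is $c>0$ such that for every large $k$ some graph $G$ satisfies $\chi_\ell(G)\le k$ and
$$\chi_\ell^\star(G)\ \ge\ \chi_\ell^\bullet(G)\ \ge\ c\,\frac{k\sqrt{\log k}}{\log\log k}.$$

**Theorem 2.** There is a constant $C$ with the following property. Let $\chi_\ell(G)\le k$, where $k\ge2$. Give each vertex $v$ a distribution $\mu_v$ on finitely many colours, with all probabilities at most $1/(Ck\sqrt{\log k})$. Then some random colouring of $G$ has marginals exactly $\mu_v$. In particular, $\chi_\ell^\bullet(G)=O(k\sqrt{\log k})$.

So both conjectures are false, and the worst case of the fractional problem is determined up to a factor $O(\log\log k)$.

**Method and credit.** Blauth and Zenklusen [3], building on Linhares and Swamy [8], showed that rounding without cost loss is equivalent to rounding within a face while keeping a constant fraction of a nonnegative prize. Lemma 3 adapts their argument to colouring. We prove Theorem 2 by collecting a prize one scale at a time. We prove Theorem 1 by building a graph in which the prizes of different scales cannot be collected together.

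We also use random lists as in [1], Fourier analysis of independent sets in the spirit of [2, 7], tensorisation of hypercontractive inequalities [10], and a closure argument of Łuczak [9].

Throughout, we use that a sum $X$ of independent indicators satisfies
$$\Pr(X\ge t)\le(e\,\mathbb EX/t)^t.\tag{1}$$

## 2. From prizes to exact marginals

A *prize* for $L$ assigns a number $\pi(v,c)\ge0$ to each $c\in L(v)$. Its total is $\Pi=\sum_{v,c}\pi(v,c)$. A possibly partial colouring $\varphi$ *collects* $\sum_v\pi(v,\varphi(v))$.

**Lemma 3.** Let $m\le M$. Suppose that for all lists of size $m$ on $G$ and every prize, some list colouring collects at least $\Pi/M$. Then any finitely supported distributions $\mu_v$ with all probabilities at most $1/M$ are the marginals of a random colouring.

*Proof.* Fix arbitrary real costs $\operatorname{cost}(v,c)$. Let $L(v)$ consist of the $m$ cheapest colours in the support of $\mu_v$, and let $t_v$ be the largest of their costs. Put
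$$\pi(v,c)=\max\{0,\ t_v-\operatorname{cost}(v,c)\}.$$
These are the Lagrange multipliers of [3] when the bound on the probabilities is relaxed from $1/M$ to $1/m$. On the support of $\mu_v$, they vanish outside $L(v)$.

An $L$-colouring that collects at least $\Pi/M$ costs at most
$$\sum_vt_v-\frac\Pi M\ \le\ \sum_{v,c}\mu_v(c)\bigl(t_v-\pi(v,c)\bigr)\ \le\ \sum_{v,c}\mu_v(c)\operatorname{cost}(v,c).$$
Hence no hyperplane separates $(\mu_v(c))_{v,c}$ from the convex hull of the incidence vectors of colourings. ∎

Conversely, a fractional packing with lists of size $K$ collects $\Pi/K$ in expectation.

## 3. Proof of Theorem 2

The parameters in this section are local to it. We may assume that $k$ is large. Put $\lambda=\lceil\sqrt{\log_2k}\rceil$ and $m=20\lambda k$. By Lemma 3, it suffices to collect $\Pi/(2000\lambda k)$ from lists $L$ of size $m$.

Alon [1] proved that a graph of minimum degree $\delta$ has list chromatic number at least $(\frac12-o(1))\log_2\delta$. So we can orient $G$ with all outdegrees at most $8^k$.

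Order the vertices $v_1,\dots,v_n$ so that $\bar\pi_i=\max_c\pi(v_i,c)$ is nonincreasing. Write $N_i(u)=N(u)\cap\{v_1,\dots,v_i\}$.

### Two consequences of choosability

**Lemma 4.** For every vertex set $U$, at most $k^{4k}|U|$ vertices have at least $k$ neighbours in $U$.

*Proof.* Let $W$ be the set of such vertices outside $U$. By a random choice, split $U$ into $k$ parts so that at least $e^{-k}|W|$ vertices of $W$ have a neighbour in every part. Give part $g$ the list $\{g\}\times[k]$. Give each vertex of $W$ one uniformly random element from each of these $k$ lists.

A fixed colouring of $U$ blocks the whole list of each of those $e^{-k}|W|$ vertices with probability at least $k^{-k}$, independently. Some colouring always extends, so $k^{|U|}\exp(-(ek)^{-k}|W|)\ge1$. The bound follows. ∎

**Lemma 5.** Suppose some vertices, called applicants, have a $k$-set $R(v)$ and a value $y_v\ge0$. Suppose every vertex $u$ has a finite set $T(u)$. Then applicants of total value at least $\frac14\sum y_v$ can be coloured from their sets $R(v)$ so that the following holds.

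Let $b_i(u)$ count the elements of $T(u)$ that appear on $N_i(u)$. For every $i$ and every $\beta\in\{2^{-1},\dots,2^{-k}\}$, at most $(8/\beta)^ki$ vertices satisfy
$$b_i(u)\ge\max\{2k,\ \beta|T(u)|\}.\tag{2}$$

*Proof.* Make each vertex a *tester* independently with probability $1/2$. A tester with $|T(u)|\ge k$ gets a uniformly random $k$-subset of $T(u)$ as its list. An applicant that is not a tester gets $R(v)$. All other lists are arbitrary $k$-sets. Colour $G$ from these lists, and keep only the colours of applicants that are not testers. With probability at least $1/3$, their value is at least $\frac14\sum y_v$.

Fix $i$, $\beta$, and one of the at most $(k+1)^i$ partial assignments to $v_1,\dots,v_i$ from the sets $R(v)$. Each vertex satisfying (2) for this assignment is a tester with its whole list blocked with probability at least $\frac12(\beta/2)^k$, independently. If there are more than $(8/\beta)^ki$ such vertices, the probability that none is blocked is at most $\exp(-4^ki/2)$. An assignment that blocks a tester cannot occur in our colouring. Since
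$$k\sum_{i\ge1}(k+1)^i\exp(-4^ki/2)<\tfrac13,$$
both requirements hold with positive probability. ∎

### Completing a partial colouring

For a random partial $L$-colouring, let $E(u,i)$ be the event that at least $m/2$ colours of $L(u)$ appear on $N_i(u)$. Call the random colouring *safe* if
$$\Pr E(u,n)\le16^{-k}\ \text{ for all }u,\qquad\sum_u\Pr E(u,i)\le16^{-k}i\ \text{ for all }i.$$

We claim that a safe colouring can be completed with expected loss of prize at most $2^{1-k}\Pi$. Let $i(u)$ be the first $i$ for which $E(u,i)$ holds. If there is none, put $i(u)=n+1$ and $\bar\pi_{n+1}=0$. For each $u$, uncolour all its neighbours $v_i$ with $i\ge i(u)$. Every uncoloured vertex now has at least $m/2\ge k$ available colours, so the colouring extends to $G$.

The expected loss from uncolouring in-neighbours is at most $8^k16^{-k}\sum_i\bar\pi_i$. The expected loss from uncolouring out-neighbours is at most
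$$8^k\sum_u\mathbb E\,\bar\pi_{i(u)}=8^k\sum_i(\bar\pi_i-\bar\pi_{i+1})\sum_u\Pr E(u,i)\le2^{-k}\sum_i\bar\pi_i.$$
This proves the claim.

### Collecting the prize

Let $\pi_v(r)$ be the $r$-th largest prize at $v$, and put $s_t=\lceil k/2^t\rceil$. We construct $\lambda+2$ safe colourings. In each, every colour is *activated* independently with probability $1/16$, and only activated colours are used. Therefore
$$\Pr E(u,i)\le2^m16^{-m/2}=2^{-m}.$$

**A single scale $t\in\{0,\dots,\lambda\}$.** Apply Lemma 5 with $y_v=\pi_v(s_t)$ and $T(u)=L(u)\times[2^t]$. Let $R(v)$ consist of $k$ pairs $(c,a)$, where $c$ is among the best $s_t$ colours of $v$ and $a\in[2^t]$.

Choose one $a\in[2^t]$ uniformly. Give $v$ colour $c$ if it received $(c,a)$ and $c$ is activated. The expected prize is at least $2^{-t}\sum_v\pi_v(s_t)/64$.

The event $E(u,i)$ requires (2) with $\beta=2^{-t-1}$. Thus $\sum_u\Pr E(u,i)\le2^{(t+4)k-m}i$, and the colouring is safe.

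**The best $s=s_\lambda$ colours together.** Split all colours at random into $s$ groups. In each group, $v$ applies for the best of its top $s$ colours in that group, if there is one. The value of the application is the prize of that colour. Each top colour is the only one in its group with probability at least $1/e$. So we may fix a split in which the applications have total value at least $\frac13\sum_v\sum_{r\le s}\pi_v(r)$.

Apply Lemma 5 to each group. Use $R(v)=\{c\}\times[k]$ if $v$ applies for $c$, and $T(u)=(L(u)\cap\text{group})\times[k]$. Choose independent uniform $a_c\in[k]$. Offer $c$ to $v$ if $v$ received $(c,a_c)$ and $c$ is activated. A vertex with exactly one offer accepts it. The at most $s\le k$ possible offers to $v$ are independent, each with probability $1/(16k)$. So the expected prize is at least $\sum_v\sum_{r\le s}\pi_v(r)/(384k)$.

To check safety, fix $i$ and let $b$ be the sum of $b_i(u)$ over the groups. The colours of $L(u)$ are offered to $N_i(u)$ independently, and the expected number offered is $b/(16k)$. By (1),
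$$\Pr E(u,i)\le\bigl(eb/(8km)\bigr)^{m/2}.$$

- If $b<4ks$, this is at most $2^{-\lambda m/2}\le k^{-10k}$. By Lemma 4, these vertices contribute at most $k^{-6k}i$ in total.
- Otherwise, let $\beta$ be the power of two with $\beta\le b/(2km)<2\beta$. Then $2^{-k}\le\beta\le1/2$. Some group satisfies (2), since otherwise $b<2ks+\beta km\le b$. These vertices contribute at most
$$\sum_\beta s(8/\beta)^k(e\beta/2)^{m/2}\,i\le2s\,16^k(e/4)^{m/2}\,i.$$

So this colouring is safe too.

Let $P^*$ be the largest of the $\lambda+2$ expected prizes. We have
$$\Pi\le\sum_v\Bigl(\sum_{r\le s}\pi_v(r)+\sum_{t=1}^\lambda\frac{2k}{2^t}\pi_v(s_t)+m\,\pi_v(k)\Bigr)\le1800\,\lambda k\,P^*.$$
After completion, some colouring collects at least $\Pi/(2000\lambda k)$. This proves Theorem 2. ∎

## 4. The counterexample

The graph has vertex set $A\cup B$. In $A$ we plant many families of independent sets, enough to suit every assignment of $k$-lists. The neighbourhood of a vertex of $B$ meets at most $k/4$ sets of any one family, so a colouring based on one family extends to $B$. For certain larger lists, a colouring with a large prize has many colour classes lying almost inside planted sets. Some vertex of $B$ then sees its entire list.

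### Parameters

It suffices to prove Theorem 1 when $k$ is a large power of $2^{10}$. Let $c_0$ be a small absolute constant. Constants in $O(\cdot)$ do not depend on it. Put
$$w=\log k,\quad\lambda=\lceil\sqrt w\log w\rceil,\quad K=k\Bigl\lfloor\frac{c_0\sqrt w}{\log w}\Bigr\rfloor,\quad g=\lceil\log_2(4\lambda w^{20})\rceil.$$
Choose a prime $Q\in[2^\lambda w^{10},2^{\lambda+1}w^{10}]$, and put
$$m=Q^3,\quad h=k/4,\quad j=\sqrt k,\quad q=k^{0.1},\quad\ell=k/q,\quad d=\lceil\ell w^2\rceil,$$
$$p_0=\lceil100\log w\rceil/k,\quad\rho=8mp_0,\quad D=\lceil e^{k^{0.1}}\rceil,\quad M=\lceil k^{k/100}\rceil,\quad\sigma_0=e^{-k^{0.7}}.$$
Then $\log m=O(\lambda)$ and $m=k^{o(1)}$. Both $p_0$ and $\rho$ are $k^{-1+o(1)}$, and $2^\lambda$ divides $K$.

### Types

Identify $\mathbb F_Q$ with $\{1,\dots,Q\}$, and call its elements *groups*. A *type* is an affine bijection $\theta$ of $\mathbb F_Q$. Put $V_\gamma(r)=\{\theta:\theta(\gamma)\le r\}$. This set has density $r/Q$, and each type lies in $V_\gamma(r)$ for exactly $r$ groups $\gamma$. By 2-transitivity, these events are pairwise negatively correlated as $\gamma$ varies.

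For a set $\Theta$ of types, define
$$\operatorname{sc}_\gamma(\Theta)=\sum_{i=1}^\lambda\frac{|\Theta\cap V_\gamma(2^i)|}{|V_\gamma(2^i)|}.$$
A family $(\Theta_x)$ is *tame* if we can declare at most $kw^7$ indices $x$ and at most $Qw^{-12}$ groups $\gamma$ *exceptional* so that $\operatorname{sc}_\gamma(\Theta_x)\le g+1$ whenever neither $x$ nor $\gamma$ is exceptional.

**Lemma 6.** Suppose each type lies in at most $kw^6$ sets of a family. Then the family can be made tame by removing each type from at most $k/4$ sets.

*Proof.* Let $\delta_x$ be the density of $\Theta_x$, so that $\sum_x\delta_x\le kw^6$. Declare $x$ exceptional if $\delta_x>1/(2\lambda)$. There are at most $kw^7$ such indices.

Call a nonexceptional $x$ *heavy at $(\gamma,i)$* if $\Theta_x$ contains at least a $1/\lambda$ fraction of $V_\gamma(2^i)$. Fix $x$ and $i$, suppose that $x$ is heavy for $H$ groups, and put $\alpha=2^i/Q$. The number of these $H$ sets containing a random type has variance at most $H\alpha$. Its covariance with $1_{\Theta_x}$ is at least $H\alpha/(2\lambda)$. Cauchy–Schwarz gives $H\le4\lambda^2\delta_x/\alpha$.

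Let $n_{\gamma,i}$ count the indices heavy at $(\gamma,i)$. Then $\sum_\gamma n_{\gamma,i}\le4\lambda^2Q2^{-i}kw^6$. Declare $\gamma$ exceptional if $n_{\gamma,i}>2^{-i}kw^{20}$ for some $i$. There are at most $4\lambda^3Qw^{-14}\le Qw^{-12}$ such groups.

Whenever $\gamma$ is nonexceptional, $i>g$, and $x$ was originally heavy at $(\gamma,i)$, remove $V_\gamma(2^{i-g})$ from $\Theta_x$. Each type is removed at most $\sum_i2^{i-g}2^{-i}kw^{20}\le k/4$ times.

For nonexceptional $x$ and $\gamma$, let $i^*$ be the largest heavy level, or $0$ if there is none. Levels above $i^*$ contribute at most $1$ in total to the new score. Levels at most $i^*-g$ contribute nothing. The others contribute at most $g$. ∎

### Designs, seeds and labels

Call the elements of $[q]$ *cells*. A *class* is a pair $(\theta,z)$ of a type and a cell. There are at most $k^{0.2}$ classes.

Let $\mathcal X=[qmk]$ be a set of *symbols*. A *design* specifies, for each cell $z$:

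- a set $X_z\subseteq\mathcal X$ of size $mk$;
- a tame family $(\Theta_{z,x})_{x\in\mathcal X}$, with $\Theta_{z,x}=\emptyset$ for $x\notin X_z$.

Let $\Psi$ contain $k^38^{mk}$ copies of every design. Call its elements *rows*, and write $X_z^\psi$ and $\Theta_{z,x}^\psi$ for the data of row $\psi$. A *bit* is a pair $b=(\psi,x)\in\Psi\times\mathcal X$. It is *active* on the class $(\theta,z)$ if $\theta\in\Theta_{z,x}^\psi$.

A random *seed* for cell $z$ is an array $S=(S_{\psi,i})_{\psi\in\Psi,\,i\in[h]}$ with independent entries. An entry in row $\psi$ is blank with probability $1/2$, and otherwise uniform in $X_z^\psi$.

Obtain an array $Y$ by *thinning* $S$: independently keep each symbol with probability $\rho$, and otherwise blank it. Then $\Pr(Y_{\psi,i}=x)=p_0/h$ for $x\in X_z^\psi$. The *label* $a$ is the set of bits $(\psi,x)$ such that $x$ occurs in row $\psi$ of $Y$. Let $\nu^z$ be the law of the label, and let $\nu_S$ be its law given $S$.

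We couple $a$ with a superset $\tilde a$ whose bits are independent. Choose $r$ with $1-e^{-r}=\rho/2$. In each position $(\psi,i)$, draw a Poisson$(r)$ number of uniform symbols from $X_z^\psi$, and let $Y_{\psi,i}$ be the first one, if any. Put all drawn bits into $\tilde a$. They appear independently with probability $p=1-e^{-r/(4m)}$. Include the bits with $x\notin X_z^\psi$ independently with probability $p$ as well.

For $x\in X_z^\psi$, both $p$ and $\Pr((\psi,x)\in a)$ equal $(1+O(\rho))p_0$. Hence
$$\Pr\bigl((\psi,x)\in\tilde a\setminus a\bigr)=O(\rho p_0).\tag{3}$$

### The graph and its bad lists

All seed and label probabilities are rational. Let $n$ be a sufficiently large multiple of their denominators.

- $A$ has $n$ vertices in each class $(\theta,z)$. They carry labels in the exact proportions $\nu^z$.
- $B$ has $Mn$ vertices in each cell $z$. They carry seeds in the exact proportions of the seed law.

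The *density* of a subset of a class is its size divided by $n$.

A *random pair* between two classes, possibly equal, is drawn as follows. First draw $(\tilde a,\tilde a')$ independently bit by bit, with each bit in each set with probability $p$. For a bit active on both classes, the two events are mutually exclusive. For any other bit they are independent. Then, independently on the two sides, draw a label from its conditional law given $\tilde a$ or $\tilde a'$, and a uniform vertex of the class with that label.

Make the following choices independently, discarding loops and repeated edges.

1. Between every two classes in different cells, add $k^4n$ random pairs as edges.
2. Inside each class, add $dn$ random pairs as edges.
3. Join each $u\in B$, with cell $z$ and seed $S$, to $D$ sampled vertices. Each sample takes a uniform type $\theta$, a label from $\nu_S$, and a uniform vertex of $(\theta,z)$ with that label.

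This defines $G$. Its bad lists $L^*$ use $K/2^\lambda$ colours for each group $\gamma$, so the total number of colours is
$$N=QK/2^\lambda\in[Kw^{10},2Kw^{10}].$$
A vertex of type $\theta$ gets the $K$ colours whose group satisfies $\theta(\gamma)\le2^\lambda$. Each vertex of $B$ independently gets a uniformly random set of $K$ of the $N$ colours.

## 5. Edge distribution

Let $U,U'$ be subsets of two classes, with densities $\mu,\mu'$. Let $f(\tilde a)$ and $f'(\tilde a')$ be the conditional probabilities that the ends of a random pair lie in $U$ and $U'$. These functions take values in $[0,1]$ and have means $\mu,\mu'$.

Expand them in products of the orthonormal functions $\chi_b=(1_{b\in\tilde a}-p)/\sqrt{p(1-p)}$. This gives
$$\Pr(\text{pair}\in U\times U')=\sum_J\hat f(J)\hat f'(J)\prod_{b\in J}\omega_b,\qquad\omega_b\in\Bigl\{0,\frac{-p}{1-p}\Bigr\}.\tag{4}$$
By Cauchy–Schwarz,
$$|\Pr(\text{pair}\in U\times U')-\mu\mu'|\le2p\sqrt{\mu\mu'}.\tag{5}$$

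For very small sets we need the following inequality.

**Lemma 7.** Let $(s,y)$ be a pair of finite random variables, and put $Tf(s)=\mathbb E[f(y)\mid s]$. Suppose every value of $y$ has probability at least $k^{-2}$. Suppose also that all $f\ge0$ satisfy
$$\operatorname{Var}Tf\le k^{-0.9}\operatorname{Var}f,\qquad Tf-\mathbb Ef\le k^{-0.9}\max f.$$
Then $\|Tf\|_j\le\|f\|_{10}$. The same inequality holds for any product of independent such pairs.

*Proof.* Assume $f\ge0$ and $\mathbb Ef^{10}=1$. Then $f\le k^{0.2}$. Put $V=\operatorname{Var}f$. The inequality $t^{10}\ge1+10(t-1)+9(t-1)^2$ for $t\ge0$ gives $\mathbb Ef-1\le-0.9V$.

We have $j(Tf-\mathbb Ef)\le1$, and $e^t\le1+t+t^2$ for $t\le1$. Therefore
$$\mathbb E(Tf)^j\le\mathbb Ee^{j(Tf-1)}\le\exp(-0.9jV+j^2k^{-0.9}V)\le1.$$
Since $j\ge10$, the statement for products follows by the standard induction with Minkowski's inequality [10]. ∎

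The lemma applies to one bit of a random pair, because there $Tf-\mathbb Ef=\omega_b(f-\mathbb Ef)$.

It also applies to one entry of $(S,Y)$. Write $*$ for blank. Then $Tf(s)=(1-\rho)f(*)+\rho f(s)$, and
$$\operatorname{Var}Tf\le\mathbb E(Tf-f(*))^2\le\rho\,\mathbb E(f-f(*))^2\le2\rho\operatorname{Var}f.\tag{6}$$
The last step uses $\Pr(y=*)\ge1/2$. Inequality (6) remains valid for any law of $s$, and when different symbols have different keeping probabilities, all at most $\rho$. The bound $\operatorname{Var}Tf\le2\rho\operatorname{Var}f$ passes to products by orthogonal decomposition.

By Lemma 7 and Hölder's inequality, if $\mu,\mu'\le\sigma\le1$, then
$$\Pr(\text{pair}\in U\times U')\le\sigma^{1-1/j+1/10}\le\sigma^{1.09}.\tag{7}$$

**Lemma 8.** With probability at least $3/4$, all of the following hold.

- **(P1)** If $U,U'$ lie in classes in different cells and $\Pr(\text{pair}\in U\times U')\ge k^{-3}$, then an edge joins them.
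- **(P2)** Every independent subset of a class has density at most $10/(\ell w)$.
- **(P3)** Every subset $U$ of a class, of density $\sigma$, spans at most $10d(\sigma+k^{-1/2})|U|$ edges.
- **(P4)** Every $W\subseteq V(G)$ with $|W|\le\sigma_0n$ spans at most $j|W|$ edges.

*Proof.* (P1) For two given classes, the failure probability is at most $4^ne^{-kn}$.

(P2) Put $\sigma=10/(\ell w)$, which is much larger than $p$. Loops have probability tending to $0$ as $n$ grows. By (5), a set of size $\lceil\sigma n\rceil$ is independent with probability at most $\exp(-dn\sigma^2/2)\le e^{-5w\sigma n}$. A class has at most $e^{w\lceil\sigma n\rceil}$ such sets.

(P3) Put $t=10d(\sigma+k^{-1/2})\ge k^{0.4}$. By (5) and (7), the expected number of pairs inside $U$ is at most $|U|\min\{t/10,\ d\sigma^{0.09}\}$. Treating $\sigma\ge k^{-100}$ and $\sigma<k^{-100}$ separately, (1) bounds the failure probability by
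$$\min\{e^{-1},\sigma^{1/(100w)}\}^{t|U|}.$$
A class has at most $(e/\sigma)^{|U|}$ sets of this size. The product is at most $k^{-|U|}$. Sum over sizes and classes.

(P4) Let $|W|=y=\sigma n$. There are at most $k^5n$ random pairs. By (7), the expected number inside $W$ is at most $k^5y\sigma^{0.09}$.

For a class $(\theta,z)$, let $f(a)$ be the fraction of its vertices with label $a$ that lie in $W$. Let $B_z$ be the part of $B$ in cell $z$, and let $S_u$ be the seed of $u$. Hölder's inequality and Lemma 7 give
$$\sum_{u\in W\cap B_z}\nu_{S_u}(f)\le y^{1-1/j}(Mn)^{1/j}\sigma^{1/10}\le yM^{1/j}\sigma^{0.09}.$$
So the expected number of sampled edges inside $W$ is at most
$$(k^5+qDM^{1/j})\,y\sigma^{0.09}\le y\sigma^{0.08}.$$
By (1), the failure probability is at most $\sigma^{0.08jy}$. There are at most $(k^k/\sigma)^y$ sets of size $y$. Since $\sigma\le e^{-k^{0.7}}$, the product is at most $k^{-y}$. Sum over $y$. ∎

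## 6. The graph is $k$-choosable

Assume (P3) and (P4), and let $L$ be any assignment of $k$-lists.

**Choosing a design.** A colour is *common* in a class if it lies in the lists of at least $w^{-6}n$ vertices of that class. Otherwise it is *rare* there. A class has at most $kw^6$ common colours, so a cell has at most $mk$. Rename the colours so that all those common somewhere lie in $\mathcal X$.

For each cell $z$, apply Lemma 6 to the sets $\{\theta:x\text{ is common in }(\theta,z)\}$. Choose $X_z$ to contain the common colours of that cell. This gives a design.

A colour $x\in L(v)$ is *usable* at a vertex $v$ of class $(\theta,z)$ if $\theta\in\Theta_{z,x}$. Call $v$ *ordinary* if it has at least $k/4$ usable colours. Every other vertex of $A$ has at least $k/2$ rare colours.

**Splitting the colours.** Independently give each colour role $0$ with probability $1/2$. Otherwise give it a uniform role $(z,i)\in[q]\times\{1,2\}$. For $v\in A$ in cell $z$, define sublists and target sizes as follows.

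| Sublist | Contents | Target size |
|---|---|---|
| $L_1(v)$, $v$ ordinary | usable colours of role $0$ | $k/10$ |
| $L_1(v)$, $v$ not ordinary | rare colours of role $(z,1)$ | $\ell/10$ |
| $L_2(v)$ | colours of role $(z,2)$ | $\ell/10$ |

Call $v$ *bad* if one of its sublists is smaller than its target. By Chernoff's bound, this has probability $e^{-\Omega(\ell)}$.

Call $u\in B_z$ *bad* if at least $k/4$ colours of $L(u)$ have role $(z,1)$ or $(z,2)$. This has probability at most $2^kq^{-k/4}=2^kk^{-k/40}$. Since $|B|=qMn$, we can fix the roles so that the set $Z_0$ of bad vertices has size at most $\sigma_0n/3$.

**Colouring the bad vertices.** Starting from $Z_0$, repeatedly add a vertex that has more than $2j$ neighbours in the current set. Adding $|Z_0|+1$ vertices would contradict (P4). So the process ends at a set $Z$ of size at most $\sigma_0n$.

By (P4), $G[Z]$ is $2j$-degenerate. Colour it from $L$. From the sublists of each other vertex, delete the at most $2j$ colours on its neighbours in $Z$. Each sublist keeps at least half its target size. The remaining steps concern only vertices outside $Z$.

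**Step 1: ordinary vertices.** Choose a copy $\psi$ of our design. Give each ordinary $v$ a colour $x\in L_1(v)$ with $(\psi,x)$ in its label, if there is one. This is proper, because the labels of adjacent vertices share no bit that is active on both their classes.

We show that some copy leaves few vertices uncoloured. Fix a class in cell $z$ and a set $R\subseteq X_z$ with $|R|\ge k/20$. For a uniform vertex of the class, let $E_{\psi,R}$ be the event that its label contains no $(\psi,x)$ with $x\in R$. These events are independent over the copies $\psi$. Each has probability at most $e^{-|R|p_0}\le w^{-5}$.

Let $U_R$ be the set of ordinary vertices of the class with $L_1(v)=R$. Bessel's inequality gives
$$\sum_\psi\operatorname{Cov}(1_{U_R},1_{E_{\psi,R}})^2\le1.$$
There are at most $k2^{mk}$ choices of the class and $R$, and there are $k^38^{mk}$ copies. So for some copy, all these covariances are at most $2^{-mk}/k$. With this copy, the uncoloured ordinary vertices have density at most $w^{-5}+1/k$ in every class.

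**Step 2: the other vertices of $A$.** Colours of role $(z,i)$ are used only in cell $z$, and no edge joins two different classes of one cell. So in Steps 2 and 3 we can treat each class separately.

Cut each list $L_1(v)$ to size $\ell'=\lfloor\ell/20\rfloor$ and choose a colour from it uniformly. Let $U_x$ be the set of these vertices whose cut list contains $x$. It has density less than $w^{-6}$. By (P3), the expected number of monochromatic edges is at most
$$\sum_x20dw^{-6}|U_x|/\ell'^2\le20dw^{-6}n/\ell'=O(w^{-4}n).$$
Fix an outcome that achieves this bound, and uncolour the ends of those edges.

**Step 3: leftovers.** The uncoloured vertices now have density at most $w^{-3}$ in each class. By (P3), they induce a graph of degeneracy at most $40dw^{-3}<\ell/20$ there. Colour them from $L_2$.

**Step 4: the set $B$.** A vertex $u\in B\setminus Z$ loses at most $2j$ colours to $Z$. It loses fewer than $k/4$ colours in Steps 2 and 3. Every colour given to its neighbours in Step 1 occurs in row $\psi$ of its seed, so it loses at most $h=k/4$ more. A colour remains for $u$, and $B$ is independent.

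Hence $\chi_\ell(G)\le k$.

## 7. There is no fractional $L^*$-packing

### Large independent sets are tied to one bit

Call an independent set $I\subseteq A$ *thin* if all classes in which it has density at least $1/(kw)$ lie in one cell. For each class, let $f(\tilde a)$ be the function associated with $I$ as in Section 5.

**Lemma 9.** Assume (P1). If $I$ is not thin, there is a bit $b$ such that in every class:

- $\mathbb E[f\,1_{b\notin\tilde a}]\le k^{-1.8}$;
- $\mathbb Ef\le k^{-1.8}$ if $b$ is not active on the class.

We then say that $I$ is *tied* to $b$.

*Proof.* Take two classes in different cells, with functions $f,f'$ and densities $\mu,\mu'\ge1/(kw)$. By (P1) and (5), $\mu\mu'\le9p^2$. Thus both densities are $k^{-1+o(1)}$.

Let $F=\sum_b\hat f(b)\chi_b$ and $R=\mathbb EF^2\le\mu$. Separating the terms with $|J|=1$ in (4) gives
$$k^{-3}\ge\mu\mu'-2p\sqrt{R\mu'}-4p^2\sqrt{\mu\mu'}.$$
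Hence $R\ge\mu^2\mu'/(16p^2)$, and so $R=k^{-1+o(1)}$.

Put $\beta=\max_b|\hat f(b)|$. We have $R=\mathbb E[fF]\le\mu^{3/4}\|F\|_4$ and $\mathbb E\chi_b^4\le1/p$. Therefore
$$R^4/\mu^3\le\mathbb EF^4\le3R^2+\beta^2R/p.$$
It follows that $\beta^2\ge k^{-1-o(1)}$. For a bit $b$ attaining $\beta$, we have
$$\hat f(b)=\sqrt{p(1-p)}\,\bigl(\mathbb E[f\mid b\in\tilde a]-\mathbb E[f\mid b\notin\tilde a]\bigr),$$
and the last expectation is at most $2\mu$. Thus
$$\mathbb E[f\mid b\in\tilde a]\ge k^{-0.1}.\tag{8}$$

Now take any class in another cell, with function $f''$. In a random pair between the two classes, the event that $b\in\tilde a$ and $b\notin\tilde a''$ has probability at least $p/2$. Condition on it, and apply the bound (5) to the remaining bits. With
$$y=\mathbb E[f\mid b\in\tilde a]\cdot\mathbb E[f''\mid b\notin\tilde a''],$$
(P1) gives $y-2p\sqrt y\le2k^{-3}/p\le p^2$. So $y\le9p^2$, and (8) gives the first conclusion for $f''$.

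If $b$ is not active on that class, the two copies of bit $b$ are independent. Conditioning only on $b\in\tilde a$ then gives the second conclusion in the same way.

In particular, the first conclusion holds for $f'$. Since $\mu'\ge1/(kw)$, the function $f'$ also satisfies (8). Repeating the argument from $f'$ covers the classes in the cell of $f$. ∎

### Many tied colours block a vertex of $B$

Consider any choice $\varphi(v)\in L^*(v)$ for $v\in A$, proper or not. Call $\varphi$ *exposed* if there are a cell $z$ and $4K$ distinct colours $c$, each with a type $\theta_c$ and a bit $b_c$, such that:

- at least $n/(5K)$ vertices of $(\theta_c,z)$ have colour $c$ and have $b_c$ in their label;
- each row contains at most $h/4$ distinct bits $b_c$.

This definition does not depend on the random edges or on the lists of $B$.

**Lemma 10.** With probability at least $3/4$, for every exposed $\varphi$ some $u\in B$ sees all colours of $L^*(u)$ on its neighbours.

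*Proof.* Fix an exposed $\varphi$ with its cell $z$, and call the bits $b_c$ *marked*.

We change the law of the seed. In each entry of a row, raise the probability of each marked symbol of that row from $1/(2mk)$ to $1/h$. Take the extra probability, at most $1/4$, from the blank. When thinning, keep marked symbols with probability $p_0$ instead of $\rho$. These two changes leave the law of $Y$ unchanged.

Write $\widetilde\Pr$ and $\tilde\nu_S$ for the new laws, and $t(S)$ for the number of marked entries of $S$. Comparing entry by entry gives
$$\widetilde\Pr(S)\le(8m)^{t(S)}\Pr(S),\qquad\tilde\nu_S\le(1-\rho)^{-t(S)}\nu_S.\tag{9}$$

Fix one of the $4K$ colours $c$, and write $b_c=(\psi,x)$. Let $f(a)$ be the fraction of vertices of $(\theta_c,z)$ with label $a$ that have colour $c$. The value $F=\mathbb E[f\mid Y_{\psi,i}=x]$ does not depend on $i$. A union bound over $i$ gives $p_0F\ge1/(5K)$, so $F\ge1/w$.

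Let $F_i(S)$ be the expectation of $f$ under the new laws, given $Y_{\psi,i}=x$ and all seed entries other than $S_{\psi,i}$. It has mean $F$, is independent of $S_{\psi,i}$, and has variance at most $2\rho$ by (6). By Chebyshev's inequality, the probability that some $i$ has both $S_{\psi,i}=x$ and $F_i<F/2$ is at most $8\rho w^2$.

Some $i$ has $S_{\psi,i}=x$ with probability at least $1-1/e$. So with $\widetilde\Pr$-probability at least $1/2$,
$$\tilde\nu_S(f)\ge p_0F/2\ge1/(10K).\tag{10}$$

It follows that, with $\widetilde\Pr$-probability at least $1/3$, inequality (10) holds for at least $K$ of the $4K$ colours. The mean of $t(S)$ is at most $4K$, so $t(S)>24K$ has probability at most $1/6$.

By (9), at least a $\frac16(8m)^{-24K}$ fraction of the vertices $u\in B_z$ therefore have the following property. There are $K$ colours, each of which is hit by a single sample of $u$ with probability at least
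$$Q^{-2}(1-\rho)^{24K}/(10K)=\exp(-k^{o(1)}).$$
The $D$ samples of such a vertex hit all $K$ colours with probability at least $1/2$. Independently, $L^*(u)$ is exactly this set of colours with probability $\binom NK^{-1}\ge(2ew^{10})^{-K}$.

The expected number of blocked vertices is thus at least $Mn\,e^{-O(K\lambda)}$. Since $K\lambda\le2c_0k\log k$, this is at least $k^{k/200}n$ when $c_0$ is small. Different vertices of $B$ are blocked independently. So the probability that none is blocked is at most $\exp(-k^{k/200}n)$. There are only $K^{|A|}\le e^{kn}$ choices of $\varphi$. ∎

### Conclusion of the proof of Theorem 1

Fix $G$ and $L^*$ satisfying the conclusions of Lemmas 8 and 10. By Section 6, $\chi_\ell(G)\le k$.

For a colouring $\varphi$ and a colour $c$ of group $\gamma$, let $\mu_c(\theta,z)$ be the density of that colour in the class $(\theta,z)$. Define
$$s_z(c)=\sum_{i=1}^\lambda\frac1{|V_\gamma(2^i)|}\sum_{\theta\in V_\gamma(2^i)}\mu_c(\theta,z).$$
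This is a prize that gives equal weight to $\lambda$ scales.

Suppose a fractional $L^*$-packing exists. Then every $s_z(c)$ has expectation $\lambda/K$. So some $L^*$-colouring $\varphi$ of $G$ satisfies
$$\frac1q\sum_z\sum_cs_z(c)\ge\frac{N\lambda}K.$$

If the colour class of $c$ in $A$ is thin, (P2) gives
$$\frac1q\sum_zs_z(c)\le\frac\lambda{kw}+\frac{10\lambda}{q\ell w}\le\frac\lambda{4K}.$$
Hence in some cell $z$, the other colours satisfy $\sum_cs_z(c)\ge3N\lambda/(4K)$. By Lemma 9, each of them is tied to a bit $b_c=(\psi,x)$, and so
$$s_z(c)\le p\cdot\operatorname{sc}_\gamma(\Theta_{z,x}^\psi)+\lambda k^{-1.8}\le2p\lambda.\tag{11}$$
Call such a colour *strong* if $s_z(c)\ge\lambda/(4K)$. By (11), there are at least $N/(4pK)\ge kw^9$ strong colours.

We have $p(g+1)=O((\log w)^2/k)$, whereas $\lambda/K\ge(\log w)^2/(c_0k)$. For small $c_0$, (11) shows that every strong colour has $\operatorname{sc}_\gamma(\Theta_{z,x}^\psi)>g+1$. So its symbol $x$ or its group $\gamma$ is exceptional for the tame family of row $\psi$ and cell $z$.

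In one row, the exceptional groups contain at most $Qw^{-12}K/2^\lambda\le k$ colours. Each row therefore contains at most $kw^7+k\le2kw^7$ distinct bits of strong colours. In each row keep the $h/4=k/16$ bits used by the most strong colours, or all of them if there are fewer. This retains at least $kw^9/(32w^7)\ge4K$ strong colours.

Each strong colour $c$ has density at least $1/(4K)$ in some class $(\theta_c,z)$. By Lemma 9, $b_c$ is active on that class. By Lemma 9 and (3), the vertices there with colour $c$ and with $b_c$ in their label have density at least
$$\frac1{4K}-k^{-1.8}-O(\rho p_0)\ge\frac1{5K}.$$

Thus $\varphi$ is exposed. By Lemma 10, some vertex of $B$ sees its entire list, which contradicts the properness of $\varphi$. Hence $\chi_\ell^\bullet(G)>K$, and Theorem 1 follows. ∎

## 8. What remains open

Theorem 2 concerns fractional packings. It remains open whether $\chi_\ell^\star$ is bounded by a polynomial in $\chi_\ell$. The correspondence-colouring analogues of the two conjectures [4, 5] are not settled here.
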